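\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\g{\mathfrak{g}}
\newcommand\frM{\mathfrak{M}}
\newcommand\frK{\mathfrak{K}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fn{\mathfrak{n}}
\newcommand\lsl{\mathfrak{sl}}
\newcommand\lgl{\mathfrak{gl}}
\newcommand\bx{\mathbf{x}}
\newcommand\cE{\mathcal{E}}
\newcommand\cR{\mathcal{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\rat{\mathrm{rat}}
\newcommand\ot{\otimes}
\newcommand\al{\alpha}
\newcommand\ga{\gamma}
\newcommand\la{\lambda}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
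\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Equivariant map algebras and Cayley--Hamilton]
{Irreducible representations of equivariant map algebras
via the Cayley--Hamilton theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neher, Savage and Senesi proved that every irreducible
finite-dimensional representation of an equivariant map algebra is an
evaluation representation twisted by a character, and they determined
when two such representations are isomorphic. We give a short proof of
their theorem in its full generality. The main step is to apply the
Cayley--Hamilton theorem to the adjoint action. The proof needs neither
the structure theory of reductive Lie algebras nor a description of the
fibers of a quotient by a finite group.
\end{abstract}

\maketitle

\section*{Introduction}

Many infinite-dimensional Lie algebras consist of functions, and one
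obtains representations of them by evaluating these functions at
finitely many points. Let $\Gamma$ be a finite group acting on a
finite-dimensional Lie algebra $\g$ and on an affine scheme
$X=\Spec A$. The fixed points of $\Gamma$ in $\g\ot A$ form the
\emph{equivariant map algebra} $\frM=(\g\ot A)^\Gamma$. Twisted loop
algebras, multiloop algebras and the Onsager algebra all arise in this
way. Extending work that began with Chari and Pressley \cite{C,CP},
Neher, Savage and Senesi showed in \cite[Theorem~5.5]{NSS} that
\emph{up to a twist by a character, evaluation produces all irreducible
finite-dimensional representations of $\frM$}, and they described the
isomorphisms among these representations. Our aim is to give a simpler
proof of this result, which is Theorem~\ref{thm:main} below. As in
\cite{NSS}, the Lie algebra $\g$ and the two actions are arbitrary, and
$A$ may be neither reduced nor finitely generated.

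The proof in \cite{NSS} has two stages. The first uses the fact that the
image of an irreducible representation is reductive, splits off its
center, and decomposes the remainder into simple ideals. The second
\cite[Proposition~5.2]{NSS} shows that each simple quotient factors
through an evaluation map. For this one attaches to the quotient a
maximal ideal $\fn$ of $A^\Gamma$, identifies $\frM/\fn\frM$ with
$(\g\ot A/\fn A)^\Gamma$, computes the radical of $\fn A$, and uses the
transitivity of $\Gamma$ on the primes above $\fn$ to compare this
algebra with the image of an evaluation map.

The later treatments known to us either follow this route or impose
further hypotheses. The survey \cite{NS} refers to \cite{NSS} for the
proof. Lau \cite{Lau} adapts both stages to twisted current algebras,
with $\g$ simple and $A$ reduced and finitely generated. Lau and
Pianzola \cite{LP} treat twisted forms by descent, with $\g$ simple and
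$A$ a Galois extension of $A^\Gamma$.

We replace the two stages by one observation. For $\al\in\frM$, the
operator $\ad\al$ acts on the free $A$-module $\g\ot A$, so it has a
characteristic polynomial. \emph{The non-leading coefficients of this
polynomial lie in $A^\Gamma$ and vanish wherever $\al$ does.} Now let
$\rho$ be irreducible and finite-dimensional, and twist it to have trace
zero. Then $A^\Gamma$ acts on $\rho(\frM)$, and the eigenvalues of this
action are the values at finitely many points of $X$. If $\al$ vanishes
at these points, the Cayley--Hamilton theorem shows that $\ad\rho(\al)$
is nilpotent on $\rho(\frM)$. Engel's theorem then forces
$\rho(\al)=0$.

The statement, the formalism of Section~\ref{sec:eval}, and the idea of
locating the points through an action of $A^\Gamma$ on the image and
concluding by nilpotency are due to Neher, Savage and Senesi; see in
particular \cite[Lemma~4.16, Propositions~4.17 and~5.2]{NSS}.
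Lemmas~\ref{lem:nil} and~\ref{lem:points} are classical, and we include
their short proofs. Deducing nilpotency from the Cayley--Hamilton
theorem is a familiar device of commutative algebra
\cite[Proposition~2.4]{AM}. What we have not seen elsewhere is its use
in this problem (Lemma~\ref{lem:CH} and Proposition~\ref{prop:key}).

The paper is arranged as follows. Section~\ref{sec:review} recalls what
we need about Lie algebras, and Section~\ref{sec:ema} introduces $\frM$
and proves the observation above. Evaluation representations are set up
in Section~\ref{sec:eval}, and the theorem is proved in
Section~\ref{sec:class}. Section~\ref{sec:appl} records two
consequences.

\subsection*{Notation}
We work over an algebraically closed field $k$, of characteristic zero
except in Section~\ref{subsec:charp}. We fix a commutative associative
unital $k$-algebra $A$, a Lie algebra $\g$ of finite dimension $d$, and
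a finite group $\Gamma$ acting on both by $k$-algebra automorphisms. The
set $X_\rat$ of $k$-rational points of $X=\Spec A$ is identified with
the set of unital $k$-algebra homomorphisms $A\to k$, written
$f\mapsto f(x)$. The group acts on it so that
$(\ga f)(x)=f(\ga^{-1}x)$, and $\Gamma_x$ is the stabilizer of $x$.

A \emph{character} of a Lie algebra $L$ is an element of $(L/[L,L])^*$,
or equivalently an isomorphism class of one-dimensional representations.
If $\la$ is a character and $\rho$ is a representation on $V$, then
$\la\ot\rho$ is the representation $u\mapsto\la(u)\Id_V+\rho(u)$. It has
the same invariant subspaces as $\rho$.

\section{Background on representations of Lie algebras}
\label{sec:review}

Apart from basic linear and commutative algebra, we quote only the
following two textbook results. Both hold in any characteristic.

\begin{prop}\label{prop:facts}\mbox{}
\begin{enumerate}
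\item\label{item:engel}
{\rm (Engel's theorem, \cite[\S3.3]{H}.)} A Lie algebra of nilpotent
operators on a non-zero finite-dimensional vector space annihilates some
non-zero vector.
\item\label{item:tensor}
{\rm (\cite[Theorem~3.10.2]{E}, applied to enveloping algebras.)} The
irreducible finite-dimensional modules of a direct sum of Lie algebras
$L_1\oplus\dots\oplus L_n$ are, up to isomorphism, exactly the products
$V_1\ot\dots\ot V_n$ of irreducible finite-dimensional $L_i$-modules
$V_i$. The product determines each $V_i$ up to isomorphism.
\end{enumerate}
\end{prop}

The next lemma is an elementary weak form of the fact that irreducible
subalgebras of $\lsl(V)$ are semisimple \cite[\S19.1]{H}. Its proof is
the usual weight space argument; compare \cite[Chapter~II, \S4]{J}.

\begin{lem}\label{lem:nil}
Let $V$ be finite-dimensional and let $L\subseteq\lsl(V)$ be a Lie
subalgebra acting irreducibly on $V$. If $N$ is an ideal of $L$ such
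that $\ad z$ is nilpotent on $L$ for every $z\in N$, then $N=0$. In
particular, the center of $L$ is zero.
\end{lem}

\begin{proof}
Let $z\in N$ and let $a$ be an eigenvalue of $z$ on $V$. For $y\in L$ we
have
\[
  (z-a)^n\,y=\sum_{j=0}^n\binom nj\big((\ad z)^j y\big)\,(z-a)^{n-j}.
\]
Taking $n$ large, we see that the generalized $a$-eigenspace of $z$ is
$L$-stable, so it equals $V$. Then $a\dim V=\tr z=0$, and $z$ is
nilpotent. By Engel's theorem, $\{v\in V: Nv=0\}$ is non-zero. This
subspace is $L$-stable because $N$ is an ideal, so it too equals $V$.
\end{proof}

\section{Equivariant map algebras and invariant functions}
\label{sec:ema}

\begin{defin}[Equivariant map algebra]
Give $\g\ot A$ the bracket $[u\ot f,v\ot h]=[u,v]\ot fh$ and the
diagonal action of $\Gamma$. We put $\frM=(\g\ot A)^\Gamma$. The
\emph{value} of $\al=\sum_i u_i\ot f_i$ at $x\in X_\rat$ is
$\al(x)=\sum_i f_i(x)u_i\in\g$.
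\end{defin}

The space $\frM$ is an $A^\Gamma$-module and its bracket is
$A^\Gamma$-bilinear. Representations of $\frM$ are only assumed to be
$k$-linear. We need two facts about $A^\Gamma$, the first of which is
standard \cite[Chapter~5, Exercises~2 and~12]{AM}.

\begin{lem}\label{lem:points}
Every unital $k$-algebra homomorphism $\chi:A^\Gamma\to k$ has the form
$f\mapsto f(x)$ for some $x\in X_\rat$.
\end{lem}

\begin{proof}
Let $\fn=\Ker\chi$. If $1=\sum_i n_if_i$ with $n_i\in\fn$ and
$f_i\in A$, then averaging over $\Gamma$ gives $1\in\fn$, which is
false. So $\fn A$ lies in a maximal ideal $\fm$ of $A$, and
$A\to A/\fm$ restricts to $\chi$ on $A^\Gamma=k\oplus\fn$. Each $f\in A$
is a root of the monic polynomial
$\prod_{\ga\in\Gamma}(T-\ga f)\in A^\Gamma[T]$. Hence the field $A/\fm$
is algebraic over $k$, and so equals $k$.
\end{proof}

\begin{lem}\label{lem:CH}
For each $\al\in\frM$ there are $c_1,\dots,c_d\in A^\Gamma$ such that
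\begin{equation}\label{eq:CH}
  (\ad\al)^d+c_1(\ad\al)^{d-1}+\dots+c_d=0\quad\text{on }\frM,
\end{equation}
and all $c_i$ vanish at every $x\in X_\rat$ with $\al(x)=0$.
\end{lem}

\begin{proof}
A basis $u_1,\dots,u_d$ of $\g=\g\ot1$ is an $A$-basis of $\g\ot A$. Let
$B=(b_{ij})$ be the matrix of the $A$-linear operator $\ad\al$ in this
basis, and write
\[
  \det(T-B)=T^d+c_1T^{d-1}+\dots+c_d .
\]
The Cayley--Hamilton theorem over $A$ gives \eqref{eq:CH}. Applying
$\ga\in\Gamma$ to $[\al,u_j]=\sum_i b_{ij}u_i$ and using $\ga\al=\al$,
we see that $(\ga b_{ij})$ is the matrix of the same operator in the
basis $\ga u_1,\dots,\ga u_d$. It therefore has the same characteristic
polynomial, that is, $\ga c_i=c_i$. Finally, $(b_{ij}(x))$ is the matrix
of $\ad\al(x)$ on $\g$. If $\al(x)=0$, this matrix is zero, and so all
$c_i(x)=0$.
\end{proof}

\section{Evaluation representations}\label{sec:eval}

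Here we recall, with proofs, the parametrization of evaluation
representations from \cite[\S4]{NSS}. For $x\in X_\rat$ put
$\g^x=\g^{\Gamma_x}$, so that $\g^{\ga x}=\ga\g^x$. Every $\al\in\frM$
satisfies $\al(\ga x)=\ga(\al(x))$, and in particular $\al(x)\in\g^x$.
Thus a finite set $\bx\subseteq X_\rat$ gives a Lie algebra homomorphism
\[
  \ev_\bx:\frM\to\textstyle\bigoplus_{x\in\bx}\g^x,\qquad
  \al\mapsto(\al(x))_{x\in\bx}.
\]
Its kernel $\frK_\bx$ depends only on $\Gamma\bx$. We write $\ev_x$ for
$\ev_{\{x\}}$, and $X_*$ for the collection of finite subsets of
$X_\rat$ meeting each orbit at most once.

\begin{lem}\label{lem:surj}
If $\bx\in X_*$, then $\ev_\bx$ is surjective.
\end{lem}

\begin{proof}
Let $x\in\bx$ and $u\in\g^x$. By the Chinese remainder theorem, some
$f\in A$ equals $1$ at $x$ and $0$ at the other points of $\Gamma\bx$.
Then $|\Gamma_x|^{-1}\sum_{\ga\in\Gamma}\ga u\ot\ga f\in\frM$ has value
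$u$ at $x$ and value $0$ at the other points of $\bx$.
\end{proof}

Let $\cS$ and $\cR_x$ be the sets of isomorphism classes of irreducible
finite-dimensional representations of $\frM$ and $\g^x$, respectively.
An element $\ga\in\Gamma$ maps $\cR_x$ to $\cR_{\ga x}$ by
$\ga[\rho]=[\rho\circ\ga^{-1}]$.

\begin{defin}[Evaluation representation]
Let $\cE$ be the set of families $\Psi=(\Psi(x))_{x\in X_\rat}$, with
$\Psi(x)\in\cR_x$ and $\Psi(\ga x)=\ga\Psi(x)$, for which the set
$\supp\Psi$ of points where $\Psi(x)$ is non-trivial is finite. For
$\Psi\in\cE$, choose $\bx\in X_*$ with $\supp\Psi\subseteq\Gamma\bx$ and
define an isomorphism class of representations of $\frM$ by
\[
  \ev_\Psi=\textstyle\bigotimes_{x\in\bx}\big(\Psi(x)\circ\ev_x\big).
\]
\end{defin}

The choice of $\bx$ does not matter, since trivial factors can be
dropped and $(\rho\circ\ga^{-1})\circ\ev_{\ga x}=\rho\circ\ev_x$. If
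$\Phi\in\cE$ and $\dim\ev_\Phi=1$, then every $\Phi(x)$ is a character.
In that case $(\Psi\ot\Phi)(x)=\Psi(x)\ot\Phi(x)$ defines an element of
$\cE$, and
\begin{equation}\label{eq:twist}
  \ev_{\Psi\ot\Phi}=\ev_\Phi\ot\ev_\Psi .
\end{equation}

\begin{prop}\label{prop:param}
The assignment $\Psi\mapsto\ev_\Psi$ is an injection $\cE\to\cS$. Its
image consists of the classes in $\cS$ that vanish on $\frK_\bx$ for
some finite $\bx\subseteq X_\rat$.
\end{prop}

\begin{proof}
For $\bx\in X_*$ let
$\cE_\bx=\{\Psi\in\cE:\supp\Psi\subseteq\Gamma\bx\}$. Since $\Gamma_x$
acts trivially on $\g^x$, and hence on $\cR_x$, restriction to $\bx$
identifies $\cE_\bx$ with $\prod_{x\in\bx}\cR_x$. By
Lemma~\ref{lem:surj} and
Proposition~\ref{prop:facts}\eqref{item:tensor}, the map
$\Psi\mapsto\ev_\Psi$ is therefore a bijection from $\cE_\bx$ onto the
set of classes in $\cS$ vanishing on $\frK_\bx$. Both claims follow,
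because any two elements of $\cE$ lie in a common $\cE_\bx$, and any
finite set can be shrunk to a member of $X_*$ without changing
$\frK_\bx$.
\end{proof}

\section{Classification of the irreducible representations}
\label{sec:class}

The following proposition is the main step.

\begin{prop}\label{prop:key}
Let $\rho:\frM\to\lsl(V)$ be an irreducible finite-dimensional
representation by operators of trace zero. Then $\rho(\frK_\bx)=0$ for
some finite $\bx\subseteq X_\rat$.
\end{prop}

\begin{proof}
Put $L=\rho(\frM)$. For $f\in A^\Gamma$ and $\al,\beta\in\frM$ we have
\[
  [\rho(f\al),\rho(\beta)]=\rho(f[\al,\beta])=[\rho(\al),\rho(f\beta)].
\]
So if $\rho(\al)=0$, then $\rho(f\al)$ is central in $L$, and hence zero
by Lemma~\ref{lem:nil}. Therefore $f\cdot\rho(\al)=\rho(f\al)$ defines
an $A^\Gamma$-module structure on $L$, for which the bracket is
bilinear.

Commuting operators on the finite-dimensional space $L$ are
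simultaneously upper triangular in a suitable basis. In such a basis,
the diagonal entries of the action are unital $k$-algebra homomorphisms
$A^\Gamma\to k$. By Lemma~\ref{lem:points}, they are the evaluations at
the points of a finite set $\bx\subseteq X_\rat$. Thus every
$f\in A^\Gamma$ that vanishes on $\bx$ acts nilpotently on $L$.

Let $\al\in\frK_\bx$ and let $D$ be the operator $\ad\rho(\al)$ on $L$.
Applying $\rho$ to \eqref{eq:CH} gives
\[
  D^d=-(c_1D^{d-1}+\dots+c_d),
\]
where all $c_i\in A^\Gamma$ vanish on $\bx$. The $c_i$ act nilpotently
and commute with $D$ and with each other. So the right-hand side is
nilpotent, and hence so is $D$. Lemma~\ref{lem:nil}, applied to the
ideal $\rho(\frK_\bx)$ of $L$, now gives $\rho(\frK_\bx)=0$.
\end{proof}

\begin{theo}[{Neher--Savage--Senesi \cite[Theorem~5.5]{NSS}}]
\label{thm:main}
Consider the map
\[
  (\frM/[\frM,\frM])^*\times\cE\to\cS,\qquad
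  (\la,\Psi)\mapsto\la\ot\ev_\Psi .
\]
\begin{enumerate}
\item\label{item:onto}
This map is surjective. Thus each irreducible finite-dimensional
representation of $\frM$ is an evaluation representation tensored with a
one-dimensional one.
\item\label{item:fibers}
Two pairs $(\la,\Psi)$ and $(\la',\Psi')$ have the same image if and
only if
\[
  \la'=\la-\ev_\Phi\quad\text{and}\quad\ev_{\Psi'}=\ev_{\Psi\ot\Phi}
\]
for some $\Phi\in\cE$ with $\dim\ev_\Phi=1$.
\item\label{item:inj}
The map is injective on each factor, the other coordinate being trivial.
\end{enumerate}
\end{theo}

\begin{proof}
\eqref{item:onto} Let $\rho:\frM\to\lgl(V)$ be irreducible and
finite-dimensional. Then $\la=(\tr\circ\rho)/\dim V$ is a character, and
$(-\la)\ot\rho$ is irreducible with values in $\lsl(V)$. By
Propositions~\ref{prop:key} and~\ref{prop:param}, its class is
$\ev_\Psi$ for some $\Psi\in\cE$. Hence $[\rho]=\la\ot\ev_\Psi$.

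\eqref{item:fibers} The condition is sufficient by \eqref{eq:twist}.
Conversely, suppose $\la\ot\ev_\Psi=\la'\ot\ev_{\Psi'}$ and put
$\bx=\supp\Psi\cup\supp\Psi'$. An element $\al\in\frK_\bx$ acts by the
scalar $\la(\al)$ on the left and by the scalar $\la'(\al)$ on the
right. So the character $\la-\la'$ vanishes on $\frK_\bx$. By
Proposition~\ref{prop:param}, it equals $\ev_\Phi$ for some
$\Phi\in\cE$, and then \eqref{eq:twist} gives
$\ev_{\Psi'}=(\la-\la')\ot\ev_\Psi=\ev_{\Psi\ot\Phi}$.

\eqref{item:inj} Distinct characters are non-isomorphic representations,
and $\Psi\mapsto\ev_\Psi$ is injective by Proposition~\ref{prop:param}.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Perfect algebras}
If $\frM=[\frM,\frM]$, the only character is zero, and
Theorem~\ref{thm:main} says that $\Psi\mapsto\ev_\Psi$ is a bijection
$\cE\to\cS$. This is the first assertion of \cite[Corollary~5.8]{NSS}.
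See \cite[\S6]{NSS} for its use in the case of multiloop algebras and
for further examples.

\subsection{Positive characteristic}\label{subsec:charp}
We used characteristic zero only to divide by $|\Gamma|$ and
$|\Gamma_x|$ (Lemmas~\ref{lem:points} and~\ref{lem:surj}) and by
$\dim V$ (Lemma~\ref{lem:nil} and
Theorem~\ref{thm:main}\eqref{item:onto}). The same proof therefore gives
the following.

\begin{cor}
Let $k$ be algebraically closed of characteristic $p>0$, where $p$ does
not divide $|\Gamma|$. Then every class in $\cS$ of dimension prime to
$p$ has the form $\la\ot\ev_\Psi$, and parts \eqref{item:fibers} and
\eqref{item:inj} of Theorem~\ref{thm:main} hold unchanged.
\end{cor}

\begin{example}
The condition on the dimension cannot be dropped. Let $\Gamma$ be
trivial, let $A=k[t]/(t^2)$, and let $\g$ be the Heisenberg algebra with
basis $u,v,w$, where $[u,v]=w$ is central. We obtain a representation of
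$\frM$ on $k[y_1,y_2]/(y_1^p,y_2^p)$ by letting
\[
  u\ot1,\quad u\ot t,\quad v\ot1,\quad v\ot t,\quad w\ot1,\quad w\ot t
\]
act as $\partial/\partial y_1$, $\partial/\partial y_2$, $y_2$, $y_1$,
$0$, $\Id$, respectively. It is irreducible, since repeated
differentiation takes any non-zero element to a non-zero constant, which
generates the module. The element $u\ot t$ vanishes at the only point of
$X$, so it acts by a scalar in every $\la\ot\ev_\Psi$. Here it does not.
\end{example}

\begin{thebibliography}{NSS}

\bibitem[AM]{AM}
M.~F. Atiyah and I.~G. Macdonald, \emph{Introduction to commutative
algebra}, Addison-Wesley, 1969.

\bibitem[C]{C}
V.~Chari, \emph{Integrable representations of affine Lie-algebras},
Invent. Math. \textbf{85} (1986), 317--335.

\bibitem[CP]{CP}
V.~Chari and A.~Pressley, \emph{New unitary representations of loop
groups}, Math. Ann. \textbf{275} (1986), 87--104.

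\bibitem[E]{E}
P.~Etingof, O.~Golberg, S.~Hensel, T.~Liu, A.~Schwendner, D.~Vaintrob
and E.~Yudovina, \emph{Introduction to representation theory}, Student
Mathematical Library, vol.~59, Amer. Math. Soc., 2011.

\bibitem[H]{H}
J.~E. Humphreys, \emph{Introduction to Lie algebras and representation
theory}, Graduate Texts in Mathematics, vol.~9, Springer, 1972.

\bibitem[J]{J}
N.~Jacobson, \emph{Lie algebras}, Interscience, 1962.

\bibitem[L]{Lau}
M.~Lau, \emph{Representations of twisted current algebras}, J. Pure
Appl. Algebra \textbf{218} (2014), 2149--2163; arXiv:1308.4188.

\bibitem[LP]{LP}
M.~Lau and A.~Pianzola, \emph{Maximal ideals and representations of
twisted forms of algebras}, Algebra Number Theory \textbf{7} (2013),
431--448; arXiv:1308.4175.

\bibitem[NS]{NS}
E.~Neher and A.~Savage, \emph{A survey of equivariant map algebras with
open problems}, Contemp. Math. \textbf{602} (2013), 165--182;
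arXiv:1211.1024.

\bibitem[NSS]{NSS}
E.~Neher, A.~Savage and P.~Senesi, \emph{Irreducible finite-dimensional
representations of equivariant map algebras}, Trans. Amer. Math. Soc.
\textbf{364} (2012), 2619--2646; arXiv:0906.5189.

\end{thebibliography}

\end{document}
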